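\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\lap}{\lessapprox}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{The variance of the number of sums of two squares in arithmetic
progressions to almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
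\maketitle

\begin{abstract}
How evenly are the sums of two squares up to $X$ spread over the residue classes
modulo a large prime $p$? From a theorem over $\mathbb{F}_q[T]$, Gorodetsky and
Rodgers conjectured a formula for the variance in terms of the $z$-measures on
partitions, and a similar one for the divisor functions $d_z$. We prove both
conjectures over the integers for almost all primes between $X^{5/7+\epsilon}$ and
$X^{1-\epsilon}$, using the recently established zero-free half-plane $\Re s>7/8$.
Under GRH the exponent $5/7$ becomes $2/3$, and on average over moduli without small
prime factors it becomes $1/2$, which is where a phase change is predicted. The method
also gives Hooley's asymptotic for the variance of the primes, for almost all prime
moduli above $X^{5/7+\epsilon}$.
\end{abstract}

\section{Introduction}

\subsection{Classical theory}
Let $b$ be the indicator function of the sums of two squares. By Landau's theorem,
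$\sum_{n\le X}b(n)\sim KX/\sqrt{\log X}$ with $K\approx0.764$. For a real arithmetic
function $f$, the variance over the reduced classes modulo $q$ is
\[
\VV_f(X,q):=\frac1{\phi(q)}\sums_{a\bmod q}\Big(\sum_{\substack{n\le X\\ n\equiv a\bmod q}}f(n)
-\frac1{\phi(q)}\sum_{\substack{n\le X\\(n,q)=1}}f(n)\Big)^2 .
\]
A star restricts a sum to reduced residues or to primitive characters. We are
interested in progressions having about $X/q=X^\delta$ terms, with $\delta>0$ fixed.

For the von Mangoldt function, Hooley conjectured that
$\phi(q)\VV_\Lambda(X,q)\sim X\log q$. Under the Generalized Riemann Hypothesis (GRH)
this holds on average over $q$ for $\delta<1/2$, and for almost all $q$ when
$\delta<1/4$; see Friedlander and Goldston \cite{FG} and Vaughan \cite{Va}. For $d_k$
with $k$ an integer, the variance was conjectured in \cite{KRRR}. Rodgers and
Soundararajan \cite{RS} proved a smoothed form on average over $q$, for
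$\delta<2/(k+2)$, and for $\delta<1/2$ under GRH. Individual moduli have been treated
for $k=2$ \cite{LZ}, and in the range where the functional equation leaves only diagonal
terms \cite{Ng}. For $b$ we know of no asymptotic formula with $\delta>0$ in the
literature, though Mastrostefano \cite{Ma} has an averaged lower bound of the right
order.

\subsection{The prediction from function fields}
For $z>0$ let $\alpha_1^{(z)}$ be the limit in law of $\lambda_1/n$, where
$\lambda\vdash n$ is drawn from the $z$-measure with parameters $z,z$. (Definitions are
in Section \ref{sec:z}.) Put
\[
F_z(s):=\mathbb{P}(\alpha_1^{(z)}\le s),\qquad
G(s):=\mathbb{P}\big(1-s/\alpha_1\le Y\le s/\alpha_1'\big),
\]
where $Y\sim\mathrm{Beta}(1/4,1/4)$ and the copies $\alpha_1,\alpha_1'$ of
$\alpha_1^{(1/2)}$ are independent. Gorodetsky and Rodgers \cite{GR} found $G$ in the
variance of sums of two squares in $\mathbb{F}_q[T]$ as $q\to\infty$. They conjectured
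\cite[Conj.~3]{GR} that for fixed $\delta\in(0,1)$ and primes $p=X^{1-\delta+o(1)}$,
\begin{equation}\label{conjb}
\VV_b(X,p)=\big(K\,G(1-\delta)+o(1)\big)\frac{X/p}{\sqrt{\log X}} .
\end{equation}

We use the following recent theorem of OpenAI \cite{OAI}.
\begin{equation}\label{qrh}
\text{No Dirichlet $L$-function, $\zeta(s)$ included, has a zero with }\Re s>7/8 .
\end{equation}
A formal proof of GRH for Dirichlet $L$-functions has since been announced \cite{Al}.
We have not examined it, and we name GRH wherever we use it. If that proof is granted,
all the results below are unconditional. Our main result is

\begin{thm}\label{thm:b}
Fix $\delta\in(0,2/7)$, or assume GRH and fix $\delta\in(0,1/3)$. Let
$Q=X^{1-\delta+o(1)}$. There is $c>0$ such that \eqref{conjb} holds uniformly for all
primes $p\in[Q,2Q]$ outside a set of size $O(Q^{1-c})$.
\end{thm}

On average we reach $\delta=1/2$, where \cite{GR} observe a phase change in $G$.

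\begin{thm}\label{thm:avg}
Assume GRH, fix $\delta\in(0,1/2)$ and let $Q=X^{1-\delta+o(1)}$. Let $\QQ$ be the set
of $q\in[Q,2Q]$ with no prime factor below $X^\epsilon$. Then
\[
\lim_{\epsilon\to0}\ \limsup_{X\to\infty}\ \Big|\frac1{|\QQ|}\sum_{q\in\QQ}
\frac{\VV_b(X,q)}{(X/q)/\sqrt{\log X}}-K\,G(1-\delta)\Big|=0 .
\]
\end{thm}

\begin{remark}
The proof gives $G$ an arithmetic meaning. In these ranges, $1-G(1-\delta)$ is the
proportion of the $L^2$ mass of $\sum_{n\le X}b(n)e(n\alpha)$ that lies in the peaks
at rationals of denominator at most $X^\delta$. These peaks begin to overlap at
$\delta=1/2$.
\end{remark}

\begin{remark}
We do not prove \eqref{conjb} for every prime or for $\delta\ge1/2$, and we do not
prove the short interval conjectures of \cite{GR}.
\end{remark}

\subsection{The functions $d_z$, $\Lambda$ and $\mu$}
Let $\zeta(s)^z=\sum d_z(n)n^{-s}$, and for $z>0$ let
$a_z=\lim_{s\to1^+}(s-1)^{z^2}\sum d_z(n)^2n^{-s}$. The next theorem is
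\cite[Conj.~5]{GR} for almost all primes. For integer $z$ the formula is that of
\cite{KRRR}.

\begin{thm}\label{thm:dz}
Fix $z>0$. With $\delta$, $Q$ and an exceptional set as in Theorem \ref{thm:b},
\[
\VV_{d_z}(X,p)=a_z\Big(\frac{F_z(1-\delta)}{\Gamma(z^2)}+o(1)\Big)\frac Xp(\log X)^{z^2-1}.
\]
Under GRH this holds for $\delta\in(0,1/2)$ on average, in the sense of
Theorem \ref{thm:avg}.
\end{thm}

\begin{thm}\label{thm:primes}
Fix $\delta\in(0,2/7)$ and let $Q=X^{1-\delta+o(1)}$. There is $c>0$ such that for all
but $O(Q^{1-c})$ primes $p\in[Q,2Q]$,
\[
\phi(p)\VV_\Lambda(X,p)\sim X\log p,\qquad \phi(p)\VV_\mu(X,p)\sim 6X/\pi^2 .
\]
\end{thm}

\begin{remark}
The classical range $\delta<1/4$ comes from the bound $X^{5/2+\epsilon}$ for the fourth
moment of an exponential sum on the minor arcs. For primes, Li and Liu \cite{LL} have
derived such a bound from \eqref{qrh}. We pass $1/4$ without improving it.
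\end{remark}

\section{Exponential sums and Dirichlet characters}

\subsection{The strategy of the proof}
The variance modulo $q$ samples the squared exponential sum of $f$ at the fractions
$a/q$. These fractions miss the peaks at rationals of denominator below $X/q$, and we
show that for almost all $q$ they sample the remaining mass evenly. There are three
main steps. A positivity argument (Lemma \ref{lem:amp}) shows that uneven sampling for
many $q$ would make the variance large, by a power of $X$, for many smaller moduli. So
only upper bounds are needed. GRH gives these at once, and otherwise we obtain them
from a fourth moment estimate for pairs of characters to a common modulus
(Lemma \ref{lem:fourth}). Finally, the mass in the missed peaks and the $z$-measure of
the partitions with a long first row are evaluated by one and the same Tauberian lemma
(Lemma \ref{lem:taub}).

Until Section \ref{sec:z}, $f$ is $b$, or $d_z$ with $z$ in a fixed compact subset of
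$\mathbb{C}$, and $\FF(s)=\sum f(n)n^{-s}$. For complex $f$ the squares in $\VV_f$ are
squared moduli. Put $H=X/Q$, $\LL=\log X$ and $\TT=\mathbb{R}/\mathbb{Z}$. We treat two
settings together.
\begin{enumerate}
\item[(P)] $\QQ$ is the set of primes in $[Q,2Q]$, $\delta<1/3$, $\epsilon=1/2$ and
$R=X^{1/3}$.
\item[(A)] GRH holds, $\QQ$ is as in Theorem \ref{thm:avg}, and $R=X^\vartheta$ for a
fixed $\vartheta$ with $\max(\delta,1/3)<\vartheta<1/2$.
\end{enumerate}
The constant $\eta>0$ is small in terms of these parameters. We write $A\lap B$ for
$A\ll X^{C\eta}B$ with $C$ absolute. Implied constants, and the constant $c>0$, may
depend on $\eta$. We write $A_q\approx B_q$ if $\sum_{q\in\QQ}|A_q-B_q|\ll QX^{1-c}$.

Fix a smooth unimodal $w$ supported in $[X^{-\eta},1]$ and equal to $1$ on
$[2X^{-\eta},1-X^{-\eta}]$, with $w^{(j)}\ll_j X^{j\eta}$. Put
\[
S(\alpha)=\sum_nf(n)w(n/X)e(n\alpha).
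\]
The major arcs $\MM$ are the disjoint intervals
$|\alpha-a/k|\le RX^{6\eta}/(kX)$ with $(a,k)=1$ and $k\le R$. On the complement $\mm$
we place the measure
\[
d\sigma=\mathbf{1}_{\mm}|S(\alpha)|^2d\alpha,\qquad
\hat\sigma(h)=\int e(h\alpha)\,d\sigma(\alpha).
\]

\subsection{From the variance to an integral over the circle}
For $\chi$ primitive modulo $r$, let
$c_{m,\chi}(n)=\sum_{d\mid(m,n)}d\,\mu(m/d)\bar\chi(m/d)\chi(n/d)$. M\"obius inversion
gives $\sum^*_{a\bmod rm}\bar\chi(a)e(an/rm)=\tau(\bar\chi)c_{m,\chi}(n)$. So by
orthogonality, for any finitely supported $x_n$,
\begin{equation}\label{parseval}
\sums_{a\bmod k}\Big|\sum_nx_ne(an/k)\Big|^2
=\sum_{rm=k}\frac r{\phi(k)}\sums_{\chi\bmod r}\Big|\sum_nx_nc_{m,\chi}(n)\Big|^2 .
\end{equation}

Fix an even smooth $W\colon\mathbb{R}\to[0,1]$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. If $\Gamma$ is the Fourier transform of a finite measure on $[0,X]$ and
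$q\ge Q$, then opening the square shows that
\begin{equation}\label{sample}
\int_{\mathbb{R}}|\Gamma(\alpha)|^2H\widehat W\big(H(q\alpha-x)\big)d\alpha=|\Gamma(x/q)|^2/q .
\end{equation}
Define
\[
\KK_q(\alpha)=H\sum_{\substack{a\in\mathbb{Z}\\(a,q)=1}}\widehat W\big(H(q\alpha-a)\big),
\qquad E(q)=\sum_{\ell\ne0}W(\ell/H)\hat\sigma(\ell q).
\]
Reduced fractions with denominator at most $2Q$ are $(2Q)^{-2}$ apart, so
\begin{equation}\label{Kbound}
\sum_{q\in\QQ}|\KK_q(\alpha)|\ll H(1+Q^2/X)\ll Q .
\end{equation}

\begin{lem}\label{lem:reduce}
We have
$\phi(q)\VV_f(X,q)\approx\int_\MM|S|^2\KK_q\,d\alpha+\sigma(\TT)+E(q)$.
\end{lem}

\begin{proof}
Let $P_q(x)=\phi(q)^{-1}\sum^*_{\chi\bmod q}|\sum x_n\chi(n)|^2$. The large sieve gives
$\sum_{q\in\QQ}P_q(x)\ll Q\|x\|_2^2$. The sequences $f\mathbf{1}_{[1,X]}$ and
$fw(\cdot/X)$ differ by one of squared norm $O(X^{1-\eta+o(1)})$, so their values of
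$P_q$ are $\approx$ each other. The first value is the contribution of primitive
characters to $\phi(q)\VV_f(X,q)$. By \eqref{parseval} and \eqref{sample}, the second is
their contribution to
\[
U_q:=\frac1q\sums_{a\bmod q}|S(a/q)|^2=\int_\TT|S|^2\KK_q\,d\alpha .
\]
The principal character contributes nothing to $\VV_f$, and $O(H^2X^{o(1)})$ to $U_q$.
In setting (A) there are $O(qX^{-\epsilon})$ further characters. As $q$ is odd, each
contributes $\lap X/q$ under GRH: to $U_q$ by Lemma \ref{lem:zeros} below with the
weight $u^{1/2}w(u)$, and to $\phi(q)\VV_f$ by the same argument with Perron's formula.
Thus $\phi(q)\VV_f\approx U_q$.

Without the condition $(a,q)=1$ the kernel would be $\sum_\ell W(\ell/H)e(\ell q\alpha)$,
whose integral against $\sigma$ is $\sigma(\TT)+E(q)$. An omitted fraction has lowest
terms $a'/k$ with $q=dk$ and $d\ge X^\epsilon$. Its term is negligible unless
$|\alpha-a'/k|\le X^{\eta-1}$, and for $\alpha\in\mm$ this forces $k>R$. Summed over $q$,
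the omitted terms are therefore
\[
\ll H\sum_{X^\epsilon\le d\le2Q/R}\Big(1+\frac{X^\eta Q^2}{d^2X}\Big)\ll QX^{-c}
\]
uniformly on $\mm$. Since $\sigma(\TT)\ll X^{1+o(1)}$, the lemma follows.
\end{proof}

\subsection{From exponential sums to Dirichlet polynomials}
The following is a crude form of a standard transference (compare \cite[Sec.~5]{MRT}).

\begin{lem}\label{lem:transfer}
Let $1\le N\ll X$, and let $x_n\ll X$ be supported in $[NX^{-2\eta},N]$. Put
$C(\beta)=\sum x_ne(\beta n)$ and $D(t)=\sum x_nn^{-1/2-it}$. For $1\le U\le V\le X^2$,
\begin{align*}
\int_{U\le1+N|\beta|\le V}|C|^2d\beta&\ll\int_{UX^{-3\eta}\le1+|t|\le VX^{3\eta}}|D|^2dt+X^{-10},\\
\int_{U\le1+|t|\le V}|D|^2dt&\ll\int_{UX^{-3\eta}\le1+N|\beta|\le VX^{3\eta}}|C|^2d\beta+X^{-10}.
\end{align*}
\end{lem}

\begin{proof}
Take $\psi$ equal to $1$ on $[NX^{-2\eta},N]$ and supported in $[NX^{-2\eta}/2,2N]$, with
$u^j\psi^{(j)}(u)\ll_j1$. Let $k(\beta,t)=\int\psi(u)u^{-1/2+it}e(\beta u)du$. By Mellin
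and Fourier inversion, $C=\frac1{2\pi}\int Dk\,dt$ and $D=\int C\bar k\,d\beta$. By
Plancherel's theorem for the two transforms, $k$ is the kernel of an operator of norm
$O(1)$ on $L^2(\mathbb{R})$. If $(1+|t|)/(1+N|\beta|)\notin[X^{-3\eta},X^{3\eta}]$, then
$|t+2\pi\beta u|\gg X^{\eta}+(|t|+N|\beta|)^{1/3}$ on the support of $\psi$. Integration
by parts in $\log u$ then gives $k\ll_j X^{-j}(1+|t|+N|\beta|)^{-j}$.
\end{proof}

In view of \eqref{parseval}, the polynomials attached to $S$ are
\[
B_m(\chi,t)=m^{-1/2}\sum_nf(n)w(n/X)c_{m,\chi}(n)n^{-1/2-it}.
\]
Let $\gamma_d$ be the Dirichlet convolution of $f(d\,\cdot)$ with the inverse of $f$. It
is supported on $e\mid d^\infty$, and $\gamma_d(e)\ll(de)^{o(1)}$. We have
\begin{equation}\label{conv}
f(n)c_{m,\chi}(n)=\sum_{d\mid m}\ \sum_{\substack{e\mid d^\infty\\ de\mid n}}
d\,\mu(m/d)\bar\chi(m/d)\gamma_d(e)\chi(e)\cdot(f\chi)(n/de).
\end{equation}

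\subsection{The passage to zeros}
For $f=d_z$, the $L$-function of $\chi$ will mean $L(s,\chi)$. For $f=b$ it will mean
$L(s,\chi)L(s,\chi\chi_4)$. Call a primitive $\chi$ \emph{singular} if its $L$-function
has a pole, and call $(\chi,t)$ \emph{polar} if in addition $|t|\le2X^{2\eta}$.

\begin{lem}\label{lem:zeros}
Let $r,m,|t|\le X$ and $0\le v\le1/2$, and let $\chi$ be primitive modulo $r$. Suppose
the $L$-function of $\chi$ has no zero or pole with $\Re s>1-v$ and
$|\Im s-t|\le2X^{2\eta}$. Then $B_m(\chi,t)\lap(X/m)^{1/2-v}$.
\end{lem}

\begin{proof}
The series $\sum f(n)\chi(n)n^{-s}$ is a power of the $L$-function times an Euler product
converging absolutely for $\Re s>1/2$. By the Borel--Carath\'eodory and three circles
theorems, its logarithm is $o(\log X)$ for $\Re s\ge1-v+\eta$ and
$|\Im s-t|\le X^{2\eta}$. By \eqref{conv}, the series of $fc_{m,\chi}$ is
$O(m^vX^{o(1)})$ there. Apply Mellin inversion to $w$, truncate at height $X^{2\eta}$ with
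negligible error, and move to $\Re s=1-v+\eta$.
\end{proof}

Let $N(v,T,\chi)$ count the zeros of $L(s,\chi)$ with $\Re s\ge1-v$ and $|\Im s|\le T$.
For $0\le v\le1/2$ and $T\ge2$,
\[
\sum_{\chi\bmod r}N(v,T,\chi)\ll(rT)^{A_1v+o(1)},\qquad
\sum_{r\le r_0}\ \sums_{\chi\bmod r}N(v,T,\chi)\ll(r_0T)^{A_2v+o(1)} .
\]
Here one may take $A_1=12/5$ (Huxley \cite{Hu}) and $A_2=40/9$ (Heath-Brown \cite{HB1}).
For $v\le1/5$ one may take $A_1=2$ and $A_2=4$ (Jutila \cite{Ju}).

Sort the non-polar pairs $(\chi,t)$ with $r(1+|t|)\le2\rho$ into $O(1/\eta)$ classes, by
the largest $v$ allowed in Lemma \ref{lem:zeros}, rounded down in steps of $\eta$. By
\eqref{qrh} we may take $v\ge1/8$ in each class. Measure a class by summing the Lebesgue
measure in $t$ over $\chi$. After splitting $r$ dyadically, the density theorems show:
\begin{equation}\label{classes}
\begin{gathered}
\text{on the class $v$, }|B_m|^2\lap(X/m)^{1-2v};\\
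\text{its measure is }\lap\rho^{A_1v}\text{ for each $r$, and }\lap\rho^{A_2v}\text{ in total.}
\end{gathered}
\end{equation}
For the class nearest $1/2$ this follows from the trivial bounds $\rho$ and $\rho^2$.
Under GRH we have $B_m\lap1$ on all non-polar pairs.

\section{Equidistribution on the minor arcs}

In this section we are in setting (P). Put $Q_0=X^{5/7}$, or $Q_0=X^{2/3}$ under GRH,
and $H_0=X/Q_0$. We prove

\begin{prop}\label{prop:minor}
If $Q\ge Q_0$ then $\sum_{q\le2Q}|E(q)|^2\lap X^2Q_0$.
\end{prop}

\subsection{Passing to smaller moduli}
The next lemma uses only the positivity of $\sigma$. The device of inserting an
auxiliary multiplier to make a mean value monotone is familiar from Heath-Brown's
quadratic large sieve \cite{HB2}.

\begin{lem}\label{lem:amp}
If $Q\ge Q_0$ then
\[
\sum_{q\le2Q}|E(q)|^2\ll X^{o(1)}H_0^2\sum_{0\le q\le Q_0}
\sigma\{\alpha:\|q\alpha\|\le1/H_0\}^2 .
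\]
\end{lem}

\begin{proof}
Let $\Phi(x)=(\sin(\pi x/4)/(\pi x/4))^2$. Then $\Phi\gg1$ on $[-2,2]$, and for $N\ge1$
\begin{equation}\label{poisson}
0\le\sum_n\Phi(n/N)e(nx)\ll N\cdot\mathbf{1}_{\|x\|\le1/(4N)} .
\end{equation}
Insert $\Phi(q/Q)$ and open the square. This bounds the sum in the lemma by
\[
\ll Q\sum_{0<|\ell|,|\ell'|\le2H}(\sigma\times\sigma)\{\|\ell\alpha-\ell'\alpha'\|\le1/(4Q)\}.
\]
For each positive integer $s\le Q/Q_0$, the pair $(j,j')=(s\ell,s\ell')$ has
$|j|,|j'|\le2H_0$, and the event above implies $\|j\alpha-j'\alpha'\|\le1/(4Q_0)$. Each
pair $(j,j')$ arises $X^{o(1)}$ times. Averaging over $s$ gives the bound
\[
X^{o(1)}Q_0\sum_{j,j'}\Phi(j/H_0)\Phi(j'/H_0)\,
(\sigma\times\sigma)\{\|j\alpha-j'\alpha'\|\le1/(4Q_0)\}.
\]
Up to a constant, $Q_0\mathbf{1}_{\|x\|\le1/(4Q_0)}$ is at most the Fej\'er kernel of order
$\lfloor Q_0\rfloor$. Expanding that kernel, we obtain
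\[
X^{o(1)}\sum_{|q|\le Q_0}\Big|\int\sum_j\Phi(j/H_0)e(jq\alpha)\,d\sigma(\alpha)\Big|^2 ,
\]
and \eqref{poisson} completes the proof.
\end{proof}

For $\rho\ge1$ put
\[
J_m(r,\rho)=\sums_{\chi\bmod r}\int_{\rho\le r(1+|t|)<2\rho}|B_m(\chi,t)|^2dt .
\]

\begin{lem}\label{lem:fourth}
If $X^{1/3}\lap\rho m\lap Q_0$, then $\sum_rJ_m(r,\rho)^2\lap\rho Q_0^2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
Let $1\le q\le Q_0$. A point of $\mm$ with $\|q\alpha\|\le1/H_0$ has the form
$a/k+\beta$ with $k\mid q$, $(a,k)=1$ and $R<k(1+X|\beta|)\le2kQ_0/q$. By
Lemma \ref{lem:transfer} and \eqref{parseval},
\[
\sigma\{\|q\alpha\|\le1/H_0\}\lap1+\sum_{rm\mid q}\sum_\rho J_m(r,\rho),
\]
where $\rho$ runs over powers of $2$ with $X^{1/3}\lap\rho m$ and
$q/(rm)\lap Q_0/(\rho m)$. The sum has $X^{o(1)}$ terms. A given $(r,m,\rho)$ occurs only
if $\rho m\lap Q_0$, and then for $\lap Q_0/(\rho m)$ values of $q$. Cauchy--Schwarz and
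Lemma \ref{lem:fourth} give
\begin{equation}\label{upper}
\sum_{1\le q\le Q_0}\sigma\{\|q\alpha\|\le1/H_0\}^2
\lap Q_0+\sum_{\rho,m}\frac{Q_0}{\rho m}\cdot\rho Q_0^2\lap Q_0^3 .
\end{equation}
The term $q=0$ is $\sigma(\TT)^2\lap X^2\le Q_0^3$. Now apply Lemma \ref{lem:amp}.
\end{proof}

The rest of this section proves Lemma \ref{lem:fourth}.

\subsection{The case of GRH, and small conductors}
Polar pairs occur only if $r\le4$ and $\rho\lap1$, so that $X^{1/3}\lap m$. By
Lemma \ref{lem:zeros} with $v=0$ they contribute $\lap(X/m)^2\lap X^{4/3}\le Q_0^2$.
Under GRH the other pairs contribute $\lap\rho$ to each $J_m(r,\rho)$, and hence
$\lap\rho^3$ in all. This proves the lemma under GRH.

From now on $Q_0=X^{5/7}$. By \eqref{classes} the class $v$ contributes
$\lap\rho^{(A_1+A_2)v}(X/m)^{2-4v}$. Suppose $\rho\le X^{4/7}$. For $v\ge1/6$ we use
$A_1+A_2<7$, and for $1/8\le v\le1/6$ we use $A_1+A_2=6$. In the two cases respectively,
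\[
\rho^{7v-1}X^{2-4v}\le X^{10/7},\qquad
\rho^{6v-1}(X/m)^{2-4v}\le(\rho m)^{6v-1}X^{2-4v}\lap X^{5/3-2v}\le X^{17/12}.
\]
As $17/12<10/7$, the lemma holds for $\rho\le X^{4/7}$.

\subsection{Large conductors}
Now let $X^{4/7}\le\rho\lap X^{5/7}$. A \emph{polynomial of length $N$} will mean
$D(\chi,t)=\sum_{n\ll N}x_n\chi(n)n^{-1/2-it}$ with $x_n\ll X^{o(1)}$. Put
\[
J_D(r)=\sums_{\chi\bmod r}\int_{X^{1/2}\le r(1+|t|)\le\rho X^{3\eta}}|D(\chi,t)|^2dt .
\]
The mean value theorem and the hybrid large sieve \cite{Ga} give
\begin{equation}\label{mvt}
J_D(r)\lap\rho+N,\qquad\sum_rJ_D(r)\lap\rho^2+N .
\end{equation}

We decompose $f$ by an identity of Linnik's type, following Drappeau and Topacogullari
\cite{DT}. Let $\ZZ=\zeta$ if $f=d_z$. If $f=b$, let $\ZZ(s)=\zeta(s)L(s,\chi_4)$ and
$z=1/2$. Let $\ZZ_0$ be the part of the Euler product of $\ZZ$ with $p\le X^\eta$. The
series $\ZZ/\ZZ_0-1$ is supported on $n>X^\eta$, so the binomial series gives
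\[
\ZZ^z=\sum_{0\le i\le1/\eta}c_i\ZZ^i\ZZ_0^{z-i}
\]
for the coefficients with $n\le X$, where $c_i=O(1)$. Call a series \emph{harmless} if its
coefficients satisfy $\sum_{n\le X}|x_n|n^{-1/2}\ll X^{o(1)}$. Then $\FF/\ZZ^z$ is
harmless. Also $\ZZ_0^{z-i}$ is a harmless series times
$\prod_{p_0<p\le X^\eta}(1+g(p)p^{-s})$, where $g(p)=O(1)$ and $p_0$ is a large constant.
Let $g(n)$ be the coefficients of this product.

The expression $(\sum_rJ^2)^{1/4}$ is a seminorm. In \eqref{conv} we have
$\sum_{d,e}(d/m)^{1/2}|\gamma_d(e)|e^{-1/2}\ll X^{o(1)}$. So by Minkowski's inequality
and a smooth dyadic partition of unity, we may replace $B_m$ by the polynomial with
coefficients
\begin{equation}\label{piece}
w(n/Y)\sum_{n_0n_1\cdots n_j=n}g(n_0)\prod_{i=1}^j\psi_i(n_i)\varphi(n_i/N_i).
\end{equation}
Here $Y\le X$, $j\le2/\eta$, $\psi_i\in\{1,\chi_4\}$, and $\varphi$ is a fixed smooth
function supported in $[1,4]$. Write $N_i=X^{\nu_i}$ with
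$\nu_1\ge\dots\ge\nu_j\ge0$, and put $\nu_0=1-\nu_1-\dots-\nu_j$. Unless \eqref{piece}
vanishes, $\nu_0\ge0$ and $n_0\le X^{\nu_0}$.

The factor $w(n/Y)$ can be removed by Mellin inversion, at a cost $\lap1$ and a shift of
$t$ by at most $X^{2\eta}$. The range of $t$ in $J_D$ allows for this shift. It remains
to show that the resulting polynomials $D$ satisfy
\begin{equation}\label{goal}
\sum_rJ_D(r)^2\lap\rho X^{10/7}.
\end{equation}
When $D=AB$, Cauchy--Schwarz moves the factor $B$ from one copy of $D$ to the other:
\begin{equation}\label{move}
J_{AB}(r)^2\le J_A(r)\,J_{AB^2}(r).
\end{equation}

\medskip\noindent\emph{Case 1: there are $I\subset\{1,\dots,j\}$ and $\nu'\in[0,\nu_0]$ with
$\nu:=\nu'+\sum_{i\in I}\nu_i\in[2/7,3/7]$.}
Before removing $w$, write $n_0=n'n''$ as follows. If $n_0\le X^{\nu'}$, take $n'=n_0$.
Otherwise multiply the primes of $n_0$ in increasing order, and let $n'$ be the first
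product exceeding $X^{\nu'}$. Then $n'\le X^{\nu'+\eta}$ and $n''\le X^{\nu_0-\nu'}$.
Fixing the largest prime of $n'$, in at most $X^\eta$ ways, separates $n'$ from $n''$.
We may thus take $D=AB$ with lengths $X^{1-\nu}$ and $X^{\nu+\eta}$. By \eqref{move} and
\eqref{mvt},
\[
\sum_rJ_D(r)^2\lap(\rho+X^{1-\nu})(\rho^2+X^{1+\nu})\lap\rho X^{10/7}+X^2 .
\]
This gives \eqref{goal}, since $\rho\ge X^{4/7}$.

\medskip
In the other cases we first restrict $n_0$ to the interval forced by the support of $w$,
and then remove $w$. Thus $D=D_0D_1\cdots D_j$, with one factor for each variable. The
first bound of \eqref{mvt} is now too weak, and we improve it for most $r$.

\begin{lem}\label{lem:typeI}
Let $A$ be a product of some of the $D_i$, including $D_0$ and $D_1$, and let $M$ be the
product of the upper ends of their ranges. Put $P=\min(N_1,X^{2/7})$. Then
$J_A(r)\lap\rho+e_r$ for numbers $e_r\ge0$ with $\sum_re_r^2\lap\rho(M/P)^2$.
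\end{lem}

\begin{proof}
Let $\Delta=\rho X^{6\eta}/M$. If $\Delta\ge1/4$ we take $e_r=0$, by \eqref{mvt}. Assume
$\Delta<1/4$. The coefficients of $A$ are supported in $[MX^{-2\eta},M]$. Let
$C(\alpha)$ be their exponential sum. By \eqref{parseval} and Lemma \ref{lem:transfer},
$J_A(r)\ll1+\int_{\mathfrak{A}}|C|^2$, where
\[
\mathfrak{A}=\{a/r+\beta:\ (a,r)=1,\ |\beta|\le\Delta/r,\ r(1+M|\beta|)\ge X^{1/3}\}\subset\TT .
\]
Let $\NN_h$ be the set of $\alpha$ with $\|s\alpha\|\le h/M$ for some $1\le s\le h$. If
$1\le h\le P$ and $\alpha\notin\NN_h$, Dirichlet's theorem gives a reduced fraction within
$s^{-2}$ of $\alpha$ with denominator $h<s\le M/h$. We sum over $n_1$ first and use the
standard Type I estimate \cite[Ch.~13]{IK}. This gives
\begin{equation}\label{weyl}
C(\alpha)\lap\sum_{k\ll M/N_1}\min(M/k,\|k\alpha\|^{-1})\lap M/h .
\end{equation}

We claim that $\mathfrak{A}\cap\NN_h$ has measure $O(\Delta h^2/M)$ for $h\le2P$. Fix
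$s\le h$. The arcs about $a/r$ and $a'/s$ can meet only if
$|as-a'r|\le s\Delta+rh/M$. If $as=a'r$ then $r\mid s$, and a common point would have
$r(1+M|\beta|)\le2h<X^{1/3}$, which is excluded. A non-zero value of $as-a'r$ is a
multiple of $(r,s)$ and is taken at most $(r,s)$ times. So at most $2(s\Delta+rh/M)$ pairs
of arcs meet, each in length at most $2\min(\Delta/r,h/(sM))$. The total is at most
$8\Delta h/M$, and summing over $s$ proves the claim. With \eqref{weyl} for dyadic $h$,
and the trivial bound on $\NN_1$, we get
$\int_{\mathfrak{A}\cap\NN_P}|C|^2\lap\Delta M\lap\rho$.

Let $V=|C|^2\mathbf{1}_{\TT\setminus\NN_P}$. Then $\int V\lap M$, and
$\int V^2\lap M(M/P)^2$ by \eqref{weyl}. Fej\'er's kernel gives
\[
\int_{\|r\alpha\|\le\Delta}V\ll\Delta\int V+e_r,\qquad
e_r:=\Delta\sum_{0<|\ell|\le1/\Delta}|\widehat V(\ell r)| .
\]
Only $r\le\rho X^{3\eta}$ matter. By Cauchy--Schwarz, the divisor bound and Parseval's
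identity, $\sum_re_r^2\lap\Delta\int V^2\lap\rho(M/P)^2$.
\end{proof}

\noindent\emph{Case 2: $\nu_1\ge2/7$.}
Take $A=D$ in the lemma, so that $M/P\ll X^{5/7}$. The $r$ with $e_r\le\rho$ contribute
$\lap\rho(\rho^2+X)$ by \eqref{mvt}, and the others contribute
$\lap\sum e_r^2\lap\rho X^{10/7}$.

\medskip\noindent\emph{Case 3: neither of these holds.}
Start from $\nu_1<2/7$, add $\nu_0$ continuously, and then add one at a time the
$\nu_i\le1/7$ with $i\ge2$. The total stays below $2/7$, as it cannot enter or jump over
$[2/7,3/7]$. So the $\nu_i>1/7$ with $i\ge2$ have sum greater than $5/7$. Any two
exponents above $1/7$ have sum above $3/7$, so five of them would have sum above $15/14$.
Hence at most three have $i\ge2$, and
\[
2/7>\nu_1\ge\nu_2>5/21 .
\]
Take $B=D_2$, and let $A$ be the product of the other factors. Since
$r(1+|t|)\ge X^{1/2}$, \eqref{qrh} and the proof of Lemma \ref{lem:zeros} give
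$|B|^2\lap N_2^{3/4}$. By \eqref{move} and \eqref{mvt}, the $r$ with $e_r\le\rho$
contribute $\lap\rho(\rho^2+XN_2)\lap\rho X^{10/7}$. The others contribute
\[
\lap N_2^{3/2}\sum_re_r^2\lap\rho X^{2-2\nu_1-\nu_2/2}\le\rho X^{59/42}<\rho X^{10/7}.
\]
This proves \eqref{goal}, and with it Lemma \ref{lem:fourth}. \qed

\section{The peaks at rationals}

\subsection{An approximation on the major arcs}
Let $k_0=4$ if $f=b$, and $k_0=1$ otherwise. Let $e_{a/k}(n)$ be the average of
$e(a'n/k)$ over the reduced $a'\bmod k$ with $a'\equiv a\bmod(k,k_0)$. As a function of
$a$, this is the projection of $e(an/k)$ onto the singular characters. The Chinese
remainder theorem gives
\[
\sum_nf(n)e_{a/k}(n)n^{-s}=\FF(s)g_{a/k}(s),
\]
where $g_{a/k}(s)$ is the product over $p^j\,\|\,k$ of
\begin{equation}\label{local}
\FF_p(s)^{-1}\Big(\sum_{l\ge j}\frac{f(p^l)}{p^{ls}}-\frac{f(p^{j-1})}{(p-1)p^{(j-1)s}}\Big)
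\end{equation}
and $\FF_p$ is the Euler factor. There is one exception. If $f=b$, $p=2$ and $j\ge2$, the
bracket has a further term $\pm i2^{-(j-2)s}$, because the odd part of a sum of two
squares is $1$ modulo $4$. Each sign occurs for half of the $a$. In all cases
$g_{a/k}(s)\ll k^{-\Re s}X^{o(1)}$ for $k\le X$ and $9/10\le\Re s\le1+1/\LL$.

Let $\HH$ be the Hankel contour that runs from $-\infty$ to $-1$ below the real axis,
round the unit circle, and back above the axis. Let $\mathcal{C}$ be the part of
$1+\HH/\LL$ with $\Re s\ge9/10$. Define
\[
\varpi_{a/k}(u)=\frac1{2\pi i}\int_{\mathcal{C}}\FF(s)g_{a/k}(s)u^{s-1}ds,\qquad
M_{a/k}(\beta)=\int w(u/X)\varpi_{a/k}(u)e(\beta u)\,du,
\]
\[
\varpi_k^*=\max_a\sup_{X^{1-\eta}\le u\le X}
\big(|\varpi_{a/k}(u)|+\LL u|\varpi_{a/k}'(u)|\big).
\]
For $k\le R$ we have $\varpi_k^*\ll X^{o(1)}/k$. Integration by parts gives
\begin{equation}\label{Mbound}
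M_{a/k}(\beta)\ll\varpi_k^*\min(X,1/|\beta|),
\end{equation}
and also $M_{a/k}(\beta)\ll_j(X|\beta|)^{-j}$ when $X|\beta|\ge X^{6\eta}$.

\begin{prop}\label{prop:approx}
We have
\[
\sum_{k\le R}\ \sums_{a\bmod k}\int_{|\beta|\le RX^{6\eta}/(kX)}
|S(a/k+\beta)-M_{a/k}(\beta)|^2d\beta\ll X^{1-c}.
\]
\end{prop}

\begin{proof}
For $X|\beta|\le X^{6\eta}$ let $S_0=\sum f(n)w(n/X)e_{a/k}(n)e(\beta n)$, and otherwise
let $S_0=0$. By Lemma \ref{lem:transfer} and \eqref{parseval}, the mean square of $S-S_0$
is bounded in terms of $|B_m(\chi,t)|^2$ with $rm(1+|t|)\lap R$. No polar pair occurs,
since for small $\beta$ the singular characters have been removed, and for large $\beta$
we have $1+|t|\ge X^{3\eta}$. Under GRH the total is $\lap R^2$. Otherwise $R=X^{1/3}$,
and by \eqref{classes} the class $v\ge1/8$ contributes
\[
\lap\sum_m(R/m)^{40v/9}(X/m)^{1-2v}\ll X^{1-14v/27}.
\]
For $X|\beta|\le X^{6\eta}$, the Mellin transform of $w(u/X)e(\beta u)$ is negligible
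above height $X^{7\eta}$. We move the Mellin integral for $S_0$ to the line
$\Re s=9/10$ together with $\mathcal{C}$, which \eqref{qrh} permits. This gives
$S_0-M_{a/k}(\beta)\lap(X/k)^{9/10}$, and these errors contribute $\lap X^{4/5}R^{1/5}$.
\end{proof}

\subsection{Which peaks are sampled}
Put $\Omega=\exp(\LL/\sqrt{\log\LL})$. Then $\Omega=X^{o(1)}$, and
$d_2(k)\le\Omega^{o(1)}$ for $k\le X$.

\begin{prop}\label{prop:formula}
With error terms uniform in $q\in\QQ$,
\begin{multline*}
\phi(q)\VV_f(X,q)\approx\sum_{n\le X}|f(n)|^2
-X\sum_{k\le H}\ \sums_{a\bmod k}|\varpi_{a/k}(X)|^2+E(q)\\
+O\Big(X\sum_{H/\Omega<k\le H\Omega}k(\varpi_k^*)^2\Big)
+o\Big(X\sum_{k\le R}k(\varpi_k^*)^2\Big).
\end{multline*}
\end{prop}

\begin{proof}
Define the mass of the peaks of denominator $k$, and its sample modulo $q$, by
\[
T_k=\sums_{a\bmod k}\int_{\mathbb{R}}|M_{a/k}|^2d\beta,\qquad
T_k(q)=\frac1q\sums_{a\bmod k}\ \sum_{\substack{a'\in\mathbb{Z}\\(a',q)=1}}
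\Big|M_{a/k}\Big(\frac{a'k-aq}{kq}\Big)\Big|^2 .
\]
Proposition \ref{prop:approx}, \eqref{Kbound} and \eqref{sample} give
$\int_\MM|S|^2\KK_q\approx\sum_{k\le R}T_k(q)$. Likewise
$\int_\MM|S|^2=\sum_{k\le R}T_k+O(X^{1-c})$. So by Lemma \ref{lem:reduce},
\[
\phi(q)\VV_f(X,q)\approx\sum_{n\le X}|f(n)|^2-\sum_{k\le R}\big(T_k-T_k(q)\big)+E(q).
\]
By Plancherel's theorem,
$T_k=X\sum_a^*|\varpi_{a/k}(X)|^2+O(Xk(\varpi_k^*)^2/\LL)$.

The integer $a'k-aq$ is a non-zero multiple of $(k,q)$, and it takes each value at most
$(k,q)$ times. Hence \eqref{Mbound} gives
\[
T_k(q)\ll(\varpi_k^*)^2\min(kX,k^2q).
\]
This is $o(Xk(\varpi_k^*)^2)$ for $k\le H/\Omega$, and it suffices for
$H/\Omega<k\le H\Omega$. It also shows that the $k$ with $(k,q)>1$ contribute
$O(X^{1-\epsilon+o(1)})$.

There remain the $k>H\Omega$ coprime to $q$. We drop the condition $(a',q)=1$. In the
added terms, $a'k-aq$ is a non-zero multiple of a prime factor of $q$, so they total
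$O(X^{1-\epsilon}k(\varpi_k^*)^2)$. By Poisson summation the completed sum is
\[
\sum_{|\ell|\le H}\ \sums_{a\bmod k}e(\ell qa/k)\int|M_{a/k}(\beta)|^2e(\ell q\beta)\,d\beta .
\]
The term $\ell=0$ is $T_k$. The function $M_{a/k}$ depends only on $a\bmod(k,4)$, and the
sum of $e(\ell qa/k)$ over the reduced $a$ in such a class is $O((k,\ell))$. The other
terms therefore total $O(Hd_2(k)X(\varpi_k^*)^2)=o(Xk(\varpi_k^*)^2)$.
\end{proof}

\section{$z$-measures on partitions}\label{sec:z}

\subsection{Definitions}
From now on $z>0$. Let $s_\lambda(1^z)$ be the Schur function with every power sum set
equal to $z$. The $z$-measure gives $\lambda\vdash n$ the probability
$n!\,s_\lambda(1^z)^2/(z^2)_n$. We use the following two limits, which are
\cite[Thm.~4.1]{GR} and \cite[Prop.~1.2]{GR}. For $s\in(0,1)$ and $N=\lfloor sn\rfloor$,
\begin{align}
\sum_{\lambda\vdash n,\ \lambda_1\le N}s_\lambda(1^z)^2
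&=\Big(\frac{F_z(s)}{\Gamma(z^2)}+o(1)\Big)n^{z^2-1},\label{GR1}\\
\sum_{\substack{|\lambda|+|\mu|=n\\ \lambda_1\le N-1,\ \mu_1\le N}}
s_\lambda(1^{1/2})^2s_\mu(1^{1/2})^2&=\frac{G(s)+o(1)}{\sqrt{\pi n}}.\label{GR2}
\end{align}
Without the conditions on first rows, these sums are $(z^2)_n/n!$ and $(1/2)_n/n!$.

For $\theta\ge z^2$ put $\kappa=\theta-2z+1\ge0$. For $\omega>|\xi|+|\xi'|$, expand
\[
\Phi_{\xi,\xi'}(\omega):=\frac{(\omega+\xi)^z(\omega+\xi')^z}{\omega(\omega+\xi+\xi')^\theta}
=\sum_{j\ge0}c_j\omega^{-\kappa-j},\quad\text{and put}\quad
\Psi_{\xi,\xi'}(x):=\sum_{j\ge0}\frac{c_jx^{\kappa+j}}{\Gamma(\kappa+j+1)} .
\]
Thus $\Psi$ is the distribution function of a measure on $[0,\infty)$ with Laplace
transform $\Phi$. Define
\[
I_{z,\theta}(\delta)=\frac1{(2\pi i)^2}\int_\HH\int_\HH
\xi^{-z}\xi'^{-z}e^{\xi+\xi'}\Psi_{\xi,\xi'}(\delta)\,d\xi\,d\xi' .
\]
In the cases we use, the proof of the next lemma shows that this converges absolutely.

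\subsection{A Tauberian lemma}
\begin{lem}\label{lem:taub}
For each $L$ in a sequence tending to infinity, suppose we are given countably many
$x_\iota\ge0$ and measurable functions $\varphi_\iota$ on $\HH$. Assume that for some
constants $\Sing$ and $C$:
\begin{enumerate}
\item[(a)] $\sum_\iota\varphi_\iota(\xi)\overline{\varphi_\iota(\bar\xi')}e^{-\omega x_\iota}
=(\Sing+o(1))L^\kappa\Phi_{\xi,\xi'}(\omega)$ for fixed $\xi,\xi'\in\HH$ and every fixed,
sufficiently large $\omega$;
\item[(b)] $\sum_\iota|\varphi_\iota(\xi)|^2e^{-(2|\xi|+1)x_\iota}\ll L^\kappa|\xi|^C$
uniformly on $\HH$.
\end{enumerate}
Let $A_L$ be uniformly bounded on $\HH$ and tend pointwise to $\xi^{-z}$. Put
\[
y_\iota=\frac1{2\pi i}\int_\HH A_L(\xi)\varphi_\iota(\xi)e^\xi d\xi,\qquad
y_\iota^*=\int_\HH|\varphi_\iota(\xi)|e^{-3|\xi|/4}|d\xi| .
\]
If $\delta_L\to\delta\in(0,1/2)$ and $\epsilon_L\to0$, then
\[
\sum_{x_\iota\le\delta_L}|y_\iota|^2=(\Sing I_{z,\theta}(\delta)+o(1))L^\kappa,\quad
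\sum_{x_\iota\le1/2}(y_\iota^*)^2\ll L^\kappa,\quad
\sum_{|x_\iota-\delta|\le\epsilon_L}(y_\iota^*)^2=o(L^\kappa).
\]
\end{lem}

\begin{proof}
Fix $\xi$ and $\xi'$. For $0\le l\le3$, consider the positive measure with mass
$L^{-\kappa}|\varphi_\iota(\xi)+i^l\varphi_\iota(\bar\xi')|^2$ at $x_\iota$. By (a) its
Laplace transform converges. By the continuity theorem \cite[XIII.1]{Fe}, its distribution
function converges to the corresponding combination of functions $\Psi$, which is
continuous on $(0,\infty)$. Polarization gives
\[
L^{-\kappa}\sum_{x_\iota\le\delta_L}\varphi_\iota(\xi)\overline{\varphi_\iota(\bar\xi')}
\to\Sing\Psi_{\xi,\xi'}(\delta),\qquad
L^{-\kappa}\sum_{|x_\iota-\delta|\le\epsilon_L}|\varphi_\iota(\xi)|^2\to0 .
\]
By (b), $\sum_{x_\iota\le1/2}|\varphi_\iota(\xi)|^2\ll L^\kappa|\xi|^Ce^{|\xi|}$. Open
$|y_\iota|^2$ as a double integral. The first claim then follows by Cauchy--Schwarz and
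dominated convergence. The others follow in the same way from Minkowski's inequality.
\end{proof}

\subsection{The evaluation of $F_z$ and $G$ above $1/2$}
\begin{thm}\label{thm:I}
For $0<\delta<1/2$,
\[
1-F_z(1-\delta)=\Gamma(z^2)I_{z,z^2}(\delta),\qquad
1-G(1-\delta)=2\sqrt\pi\,I_{1/2,1/2}(\delta).
\]
\end{thm}

\begin{remark}
The left side of the first identity is an integral of the first correlation function of
the $z$-measure, which is known (see \cite{Bo}). We need the particular form above. For
example $I_{2,4}(\delta)=\delta-2\delta^2+\frac43\delta^3$, so
$F_2(1-\delta)=(1-2\delta)^3$, in agreement with \cite{KRRR}.
\end{remark}

\begin{proof}
A partition $\lambda$ with $\lambda_1>|\lambda|/2$ is a first row above an arbitrary
partition $\nu$ of size $|\lambda|-\lambda_1$. Let $s_\nu[u]$ be the Schur function with
$k$-th power sum $zu^k-1$. Then
$s_\nu[u]=\sum_i(-1)^is_{\nu/(1^i)}(1^z)u^{|\nu|-i}$. Expanding the Jacobi--Trudi
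determinant along its first row, we find
\[
s_\lambda(1^z)=\sum_i(-1)^is_{(\lambda_1+i)}(1^z)s_{\nu/(1^i)}(1^z)
=[u^{|\lambda|}]\,(1-u)^{-z}s_\nu[u].
\]

We apply Lemma \ref{lem:taub} with $L=n$, $u=e^{-\xi/n}$ and $A_L=(n(1-u))^{-z}$. For
$F_z$ we take $\iota=\nu$, $x_\iota=|\nu|/n$, $\varphi_\iota=s_\nu[u]$ and $\theta=z^2$.
For $G$ we take $z=\theta=1/2$, $\iota=(\nu,\mu)$, $x_\iota=(|\nu|+|\mu|)/n$ and
$\varphi_\iota=s_\nu[u]u^{|\mu|}s_\mu(1^z)$. With $u'=e^{-\xi'/n}$ and
$t=e^{-\omega/n}$, the Cauchy identity shows that in both cases the sum in (a) equals
\[
(1-t)^{-1}(1-tu)^z(1-tu')^z(1-tuu')^{-\theta}.
\]
This gives (a) with $\Sing=1$. For $\omega=2|\xi|+1$ we have $1-t\gg1/n$,
$1-t|u|^2\gg1/n$ and $|1-tu|\ll|\xi|/n$, and (b) follows.

For $x_\iota<1/2$, deforming Cauchy's integral around the cut $[1,\infty)$ gives
$[u^n](1-u)^{-z}\varphi_\iota=n^{z-1}y_\iota$. This coefficient is $s_\lambda(1^z)$ in the
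first case and $s_\lambda(1^z)s_\mu(1^z)$ in the second, where $\lambda$ has first row
$n(1-x_\iota)$ above $\nu$. So the terms with $\lambda_1\ge(1-\delta_L)n$ have total
weight $(I_{z,\theta}(\delta)+o(1))n^{\theta-1}$. Compare this with \eqref{GR1} and
\eqref{GR2} for $s=1-\delta$. In \eqref{GR2} either partition may have the long first row,
but not both, and this gives the factor $2$.
\end{proof}

\section{Arithmetic functions and $z$-measures}

\subsection{The mass in the peaks}
Put $\theta=z^2$ for $f=d_z$, and $z=\theta=1/2$ for $f=b$. These are the mean values of
$f(p)^2$ and $f(p)$ over primes. As $s\to1$ we have $\FF(s)\sim C_f(s-1)^{-z}$, with
$C_{d_z}=1$ and $C_b=K\sqrt\pi$.

We apply Lemma \ref{lem:taub} with $L=\LL$, $\iota=a/k$ and $x_\iota=\log k/\LL$. For
$s=1+\xi/\LL$ on $\mathcal{C}$ put $\varphi_\iota(\xi)=g_{a/k}(s)$ and
$A_L(\xi)=\FF(s)/(C_f\LL^z)$. On the rest of $\HH$ let both vanish. Then
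\begin{equation}\label{link}
\varpi_{a/k}(X)=C_f\LL^{z-1}y_{a/k},\qquad \varpi_k^*\ll\LL^{z-1}\max_ay^*_{a/k}.
\end{equation}
With $s'=1+\xi'/\LL$, the function
$h(k)=\sum_a^*g_{a/k}(s)\overline{g_{a/k}(\bar s')}$ is multiplicative. By \eqref{local},
\[
h(p)=\frac{(f(p)p^{-\xi/\LL}-1)(f(p)p^{-\xi'/\LL}-1)}p+O(p^{-3/2}),\qquad
\sum_{j\ge2}|h(p^j)|\ll p^{-3/2}.
\]
As $x\to0$ with $\Re x>0$, we have
$\sum_pf(p)p^{-1-x}=z\log(1/x)+\mathrm{const}+o(1)$. The same holds with $(f,z)$ replaced
by $(f^2,\theta)$ or $(1,1)$. Inserting these in the Euler product of
$\sum h(k)k^{-\omega/\LL}$ gives (a), with
\[
\Sing=\lim_{x\to0^+}x^\kappa\prod_p\sum_{j\ge0}h_1(p^j)p^{-jx},
\]
where $h_1$ is $h$ at $s=s'=1$.

For (b) we must bound $\sum_p|f(p)p^{-\xi/\LL}-1|^2p^{-1-(2|\xi|+1)/\LL}$. For
$p\le e^{\LL/|\xi|}$ the summand is at most $((f(p)-1)^2+O(|\xi|\log p/\LL))/p$. For larger
$p$ it is $O(p^{-1-1/\LL})$. So the sum is at most $\kappa\log\LL+O(1+\log|\xi|)$, which
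gives (b).

If $\varphi_{a/k}$ is multiplied by $(k/\phi(k))^{1/2}$, then (a) and (b) still hold,
with another constant $\Sing$. Also $y^*_{a/k}$ depends only on $a\bmod(k,4)$. So by
\eqref{link} and the last two claims of the lemma, both error terms in
Proposition \ref{prop:formula} are $o(X\LL^{\theta-1})$. The first claim gives
\begin{equation}\label{mass}
\sum_{k\le H}\ \sums_{a\bmod k}|\varpi_{a/k}(X)|^2
=\big(C_f^2\,\Sing\,I_{z,\theta}(\delta)+o(1)\big)\LL^{\theta-1}.
\end{equation}

It remains to find $\Sing$. At $s=1$ the factors \eqref{local} are the Fourier
coefficients of the probability density on $\mathbb{Z}_p$ that is proportional to
$f(p^l)$ on $p^l\mathbb{Z}_p^\times$. For $f=b$ and $p=2$, the density is instead $2$ on
$\bigcup_l2^l(1+4\mathbb{Z}_2)$ and $0$ elsewhere. By Parseval's identity,
$\sum_jh_1(p^j)$ is the mean square of this density. For $d_z$ that is
$(1-1/p)^{2z-1}\sum_ld_z(p^l)^2p^{-l}$, and hence $\Sing=a_z$. For $b$ it is $2$ at $p=2$,
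it is $1$ for $p\equiv1\bmod4$, and it is $1+1/p$ for $p\equiv3\bmod4$. Hence for $b$,
\[
\Sing=2\lim_{x\to0^+}x^{1/2}\prod_{p\equiv3\bmod4}(1+p^{-1-x})
=2\lim_{x\to0^+}x^{1/2}\frac{\zeta(1+x)}{\FF(1+x)}=\frac2{K\sqrt\pi}.
\]

By the theorems of Landau and Selberg--Delange, $\sum_{n\le X}f(n)^2$ is asymptotic to
$KX\LL^{-1/2}$ or to $a_zX\LL^{z^2-1}/\Gamma(z^2)$. Proposition \ref{prop:formula},
\eqref{mass} and Theorem \ref{thm:I} now give, uniformly in $q\in\QQ$,
\begin{equation}\label{final}
\phi(q)\VV_f(X,q)\approx E(q)+X\LL^{\theta-1}\times
\begin{cases}K\,G(1-\delta)+o(1)&\text{if }f=b,\\
a_zF_z(1-\delta)/\Gamma(z^2)+o(1)&\text{if }f=d_z.\end{cases}
\end{equation}

\subsection{On Theorem \ref{thm:b} and the first part of Theorem \ref{thm:dz}}
We are in setting (P), and $Q/Q_0$ exceeds a fixed power of $X$. By
Proposition \ref{prop:minor}, the number of $q\le2Q$ with $|E(q)|>X^{1-\eta}$ is
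$\lap Q_0$. This is $O(Q^{1-c})$ once $\eta$ is small enough. By Markov's inequality, the
error implicit in $\approx$ exceeds $X^{1-c/2}$ for only $O(QX^{-c/2})$ primes. For all
other primes, \eqref{final} is the required formula. \qed

\subsection{On Theorem \ref{thm:avg} and the second part of Theorem \ref{thm:dz}}
We are in setting (A). Here $\phi(q)\sim q$, $|\QQ|\gg Q/\LL$ and
$\sigma(\TT)\ll X\LL^{\theta-1}$. By \eqref{final} it suffices to show that the mean of
$E(q)$ over $\QQ$ is small compared with $\sigma(\TT)$.

The Fourier transform of $(1-|x|)_+^2$ is $\asymp(1+x^2)^{-1}$. So if $W_2$ is a large
multiple of this function and $W_1=W+W_2$, then both $\widehat W_i$ are non-negative.
Hence
\[
a_q^{(i)}:=\sum_\ell W_i(\ell/H)\hat\sigma(\ell q)\ge0,\qquad
a_q^{(1)}-a_q^{(2)}=\sigma(\TT)+E(q).
\]
Let $\gamma=(\vartheta-\delta)/2$, and fix a smooth $V\ge0$ of compact support in
$(0,\infty)$. If $d\le X^\gamma$, $0<|\ell|\le2H$ and $\alpha\in\mm$, then $d|\ell|\le R$,
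and so $\|d\ell\alpha\|>R/X\ge X^{\gamma/2}d/Q$. By Poisson summation only $\ell=0$
contributes, and
\[
\sum_{q\equiv0\bmod d}V(q/Q)a_q^{(i)}=W_i(0)\sigma(\TT)\widehat V(0)\frac Qd+O(1).
\]
Apply the fundamental lemma of the sieve \cite[Ch.~6]{IK}, with level $X^\gamma$, to these
non-negative sequences and to the constant sequence. Then let $V$ approach
$\mathbf{1}_{[1,2]}$ from above and from below. For small $\epsilon$, the mean of
$a_q^{(i)}$ over $\QQ$ is
\[
W_i(0)\sigma(\TT)\big(1+O(e^{-\gamma/\epsilon})+o(1)\big)+O(1),
\]
with an absolute constant in $O(e^{-\gamma/\epsilon})$. As $W_1(0)-W_2(0)=1$, the mean of
$E(q)$ is $(O(e^{-\gamma/\epsilon})+o(1))X\LL^{\theta-1}$. Now let $\epsilon\to0$. \qed

\subsection{On Theorem \ref{thm:primes}}
We have $\mu=d_{-1}$. As $1/\zeta$ is holomorphic near $[9/10,1]$, every $\varpi_{a/k}$
vanishes. Propositions \ref{prop:minor} and \ref{prop:formula} give
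$\phi(p)\VV_\mu(X,p)=\sum_{n\le X}\mu(n)^2+O(X^{1-c})$ outside the exceptional set.

For the primes, use
\[
\Lambda(n)=\frac{\log n}{2\pi i}\oint_{|z|=1}d_z(n)\frac{dz}{z^2}.
\]
The estimates \eqref{upper} and Proposition \ref{prop:approx} bound seminorms and are
uniform for $|z|=1$. They use only the support and the derivative bounds of $w$, so they
apply with the weight $w(u)\log(uX)/\LL$. By Minkowski's inequality they hold for
$\Lambda$. At $z=0$ we have $g_{a/k}=\mu(k)/\phi(k)$, so the density for $\Lambda$ is
\[
\varpi_{a/k}(u)=\frac{\mu(k)\log u}{2\pi i\,\phi(k)}\int_{\mathcal{C}}\log\zeta(s)\,u^{s-1}ds
=\frac{\mu(k)}{\phi(k)}(1-u^{-1/10}).
\]
In setting (P), the remaining steps in Propositions \ref{prop:minor} and
\ref{prop:formula} do not use multiplicativity. Both error terms in the latter are
$o(X\LL)$. Outside the exceptional set we therefore have
\[
\phi(p)\VV_\Lambda(X,p)=\sum_{n\le X}\Lambda(n)^2-X\sum_{k\le H}\frac{\mu(k)^2}{\phi(k)}+o(X\LL)
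=X\log(X/H)+o(X\LL),
\]
and this is asymptotic to $X\log p$. \qed

\end{document}
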